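# Optimal accuracy of displaced-state truncations for a two-level system coupled to a damped harmonic mode

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the zero-temperature spin-boson model with a spectral peak of arbitrary width, truncated to $K$ displaced states of the whole environment. We construct an effective Hamiltonian that reproduces the exact wavefunction up to time $T$ with error $CT\exp[-c(\ln K)^2/(T\ln 2T)]$, for any coupling, detuning and damping. For an Ohmically damped mode the power $(\ln K)^2$ is optimal: no superposition of $K$ coherent states improves it, even with time-dependent displacements. For the ground state in the delocalized phase, and for the dynamics prepared from it, we prove matching bounds with the power $(\ln K)^{3/2}$. Displaced-state expansions therefore converge faster than any power of $K$, but any damping prevents exponential convergence.

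## 1. Introduction

A two-state system (TSS) in a bath of oscillators is the standard setting for the study of quantum dissipation [1]. In superconducting circuits and in electron transfer, the spectral density of the bath often has a peak near the tunnelling frequency. The problem is then equivalent to a TSS coupled to one damped harmonic oscillator (HO) [2].

Brito and Caldeira [3] proposed to truncate this system in a basis of HO states whose displacement depends on the state of the TSS. With a displacement of the Silbey–Harris type [4] they obtained a four-level effective Hamiltonian, checked it numerically at moderate coupling, and added weak damping through the Redfield equations. Related analytical schemes are given in [5–7].

The systematic version of this idea uses many displaced states of the entire environment. It is known as the multipolaron expansion for ground states [8] and as the multiple Davydov ansatz for dynamics [9], and squeezed variants have also been proposed [10]. These methods converge rapidly in numerical tests. To our knowledge, no rate of convergence has been proved for them in a continuous bath.

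Rigorous bounds exist for other truncations. Chain mappings [11] use a number of oscillators linear in the final time $T$, and hence a dimension exponential in $T$. If only the reduced state of the TSS is wanted, dissipative auxiliary modes give a much better dependence on $T$ [12, 13], but they do not give the state of the environment. Lower bounds on the number of coherent states have recently been obtained for single-mode states and for multimode states with a bounded number of bosons [14, 15].

Here we determine how fast the displaced-state truncation converges for the complete dissipative model. For a factorized initial state we remove the assumptions of moderate coupling and weak damping made in [3], and we use no Born, Markov or secular approximation. We show that an accuracy $\epsilon$ up to time $T$ is reached with

$$\ln K\le C\sqrt{T\,\ln(2T)\,\ln(2T/\epsilon)} ,$$

and that the dependence on $\epsilon$ is optimal. For the ground state the optimal law is $\ln K\asymp[\ln(1/\epsilon)]^{2/3}$.

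Section 2 introduces the model and the effective Hamiltonian, and treats the ground state (Theorem 1). Section 3 treats the dynamics (Theorem 2), and section 4 contains our conclusions.

## 2. The model

With $\hbar=1$ and $\Delta>0$, the Hamiltonian is

$$H=-\frac\Delta2\sigma_x+H_B+\sigma_z\sum_kc_k(b_k^\dagger+b_k),\qquad H_B=\sum_k\omega_kb_k^\dagger b_k .\tag{1}$$

We regard $J=\sum_kc_k^2\delta(\omega-\omega_k)$ as a measure on $(0,\infty)$, which may be continuous. The one-boson space is $L^2(J)$, and $b^\dagger(f)=\sum_kc_kf(\omega_k)b_k^\dagger$. We assume throughout that, for some $\eta>0$ and $0<\delta\le1$,

$$M=\int\omega^{-1-\delta}e^{4\eta\omega}\,dJ<\infty .\tag{2}$$

For the lower bounds only, we also assume that $J$ has a density with

$$J(\omega)\ge j_0\,\omega e^{-2\beta\omega},\qquad j_0,\beta>0.\tag{3}$$

Both conditions hold for a mode of frequency $\Omega$, coupling $g\neq0$ and Ohmic damping $\gamma>0$, with an exponential cutoff as in [3]:

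$$J(\omega)=\frac{2g^2}{\pi}\,\frac{\Omega\gamma\,\omega\,e^{-\omega/\omega_c}}{(\Omega^2-\omega^2)^2+\gamma^2\omega^2}.\tag{4}$$

Here one may take $\delta=1/2$ and $\eta=1/(4\omega_c)$, and $M$ stays bounded as $\gamma\to0$. Below, $C$ and $c$ are positive constants that may depend on the model, but not on $K$, $T$ or the auxiliary parameters $L,R,d,\tau$.

**The effective Hamiltonian.** Let $e(f)=e^{b^\dagger(f)}|0\rangle$, so that $\langle e(f),e(f')\rangle=e^{\langle f,f'\rangle}$. Given $f_1,\dots,f_K$, let $P$ be the orthogonal projection onto $\mathcal V=\mathbb C^2\otimes\mathrm{span}\{e(f_i)\}$. The effective Hamiltonian $H_{\mathcal V}=PHP$ has dimension at most $2K$ and is determined by

$$\langle e(f),He(f')\rangle=e^{\langle f,f'\rangle}\Big[-\frac\Delta2\sigma_x+\langle f,\omega f'\rangle+\sigma_z\big(\langle f,1\rangle+\langle1,f'\rangle\big)\Big].\tag{5}$$

We shall use real displacements of the form

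$$f_X(\omega)=-\int_0^\infty e^{-\omega t}X(t)\,dt,\qquad |X|\le1 .$$

For one mode, $X(t)=e^{-\tilde\Delta t}$ gives the displacement $-g/(\Omega+\tilde\Delta)$ of [3].

To judge optimality we define

$$\epsilon_K(\psi)=\inf\Big\|\psi-\sum_{i=1}^K\mathbf c_i\otimes e(f_i)\Big\|,$$

where the infimum is over all $\mathbf c_i\in\mathbb C^2$ and all complex $f_i\in L^2(J)$. Up to a constant factor in $K$, this class contains the trial states of [8, 9], and its closure contains those of [3].

We also use the norms $\|\psi\|_H^2=\|\psi\|^2+\|H\psi\|^2$ and $\|\psi\|_*=\|e^{\eta H_B}\psi\|$. The coupling is bounded relative to $H_B^{1/2}$, so $\|\psi\|_H\le C\|\psi\|_*$. We write $\mathrm{dist}_*$ for distances in the second norm.

**Sum over paths.** Put $W(t)=\int e^{-\omega t}dJ$. Consider paths $X:[0,\tau]\to\{\pm1\}$, extended by zero, with flips at $t_1<\dots<t_n$. Define a measure on them by summing over $n$ and $X(\tau)$ with weight

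$$d\mu_\tau=(\Delta/2)^n\,dt_1\cdots dt_n\;e^{S[X]},\qquad S[X]=\frac12\iint W(|t-s|)X(t)X(s)\,dt\,ds .$$

Expanding in $\Delta$ and solving the driven oscillators between flips gives the usual representation (cf. [16])

$$e^{-\tau H}|\sigma\rangle e(f)=\int_{X(\tau)=\sigma}d\mu_\tau\;e^{-\int_0^\tau X(t)\langle1,e^{-(\tau-t)\omega}f\rangle dt}\;|X(0)\rangle\,e(e^{-\tau\omega}f+f_X).\tag{6}$$

Since $S\le\tau\int dJ/\omega$, the total mass of $\mu_\tau$ is at most $2e^{C\tau}$.

**Choice of the displacements.** Fix $0<R\le\infty$, and call $X$ admissible if $|X|\le1$ and its support is a bounded subset of $[0,R]$. We want a few displaced states whose span approximates $e(f_X)$ for every admissible $X$.

Define $A:L^2(0,R)\to L^2(J)$ by $AX=e^{\eta\omega}f_X$. In the variable $u=t+\eta$ its kernel is $-e^{(2\eta-u)\omega}$. By (2), this is an analytic $L^2(J)$-valued function for $\mathrm{Re}\,u>0$, with norm at most $C(\mathrm{Re}\,u)^{-(1+\delta)/2}$.

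On each interval $2^l\eta\le u\le2^{l+1}\eta$, $l\ge0$, replace the kernel by $m$ terms of its Taylor series about the midpoint. Cauchy's estimate, on a disc whose radius is the length of the interval, bounds the Hilbert–Schmidt error by $C2^{-m-l\delta/2}$. This includes the case $m=0$.

For finite $R$ there are $\ell=\lceil\log_2(1+R/\eta)\rceil$ intervals, and we get an approximation of rank $m\ell$ with error $C2^{-m}$. For $R=\infty$ we keep only the first $m$ intervals, and get rank $m^2$ with error $C2^{-m\delta/2}$. The singular values of $A$ therefore obey

$$s_j\le C2^{-j/\ell}\quad(R<\infty),\qquad s_j\le C2^{-\delta\sqrt j/2}\quad(R=\infty).$$

Let $D$ multiply the $j$th left singular vector by $e^{a_j}$, where $a_j=j/(2\ell)$ in the first case and $a_j=\delta\sqrt j/4$ in the second. Then $B=DA$ satisfies $\|B\|\le C$, and it is Hilbert–Schmidt when $R=\infty$.

Let $\Lambda$ be the set of occupation numbers of the singular modes with $\sum a_jn_j\le L$, and let $Q$ project onto the corresponding Fock states. For any $x>0$,

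$$|\Lambda|\le e^{xL}\prod_j(1-e^{-xa_j})^{-1}.$$

Bounding the logarithm of the product by an integral gives $\pi^2\ell/(3x)$ in the first case and $32\zeta(3)/(x\delta)^2$ in the second. Optimizing over $x$, we find $|\Lambda|\le N$, where

$$\ln N=4\sqrt{\ell L}\quad(R<\infty),\qquad\ln N=7(L/\delta)^{2/3}\quad(R=\infty).\tag{7}$$

Set $U_X=e^{-\|BX\|^2/2}e(AX)$. Multiplying its Fock components by $e^{\sum a_jn_j}$ produces a unit vector. Hence $\|U_X\|\le1$ and $\|(1-Q)U_X\|\le e^{-L}$.

The vectors $QU_X$ span a space of dimension $k\le N$. Following the maximal-volume principle [17], choose admissible $X_1,\dots,X_k$ for which $|\det(QU_{X_1},\dots,QU_{X_k})|$ is at least half its supremum. Cramer's rule gives $QU_X=\sum_i\theta_iQU_{X_i}$ with $|\theta_i|\le2$, and so $\|U_X-\sum_i\theta_iU_{X_i}\|\le(1+2k)e^{-L}$.

Let $\mathcal V$ be built from the $f_{X_i}$ and from $f=0$. Since $e^{\eta H_B}e(f_X)=e(AX)$, every admissible $X$ satisfies

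$$\mathrm{dist}_*\big(|\sigma\rangle e(f_X),\mathcal V\big)\le3Ne^{-L}\,e^{\|BX\|^2/2}.\tag{8}$$

For a given $K>2$ we choose $L$ so that $N=K/2$. Then $\mathcal V$ uses at most $K$ displacements, and it does not depend on $\Delta$.

**The ground state.** Let $\phi_+=|+\rangle|0\rangle$, where $\sigma_x|+\rangle=|+\rangle$, and let $Z_\tau=\langle\phi_+,e^{-\tau H}\phi_+\rangle$. Write $\mathbb E_\tau$ for the average with respect to the normalized $\mu_\tau$. By (6),

$$\Psi_\tau:=Z_\tau^{-1}e^{-\tau H}\phi_+=\sqrt2\;\mathbb E_\tau\big[|X(0)\rangle e(f_X)\big].\tag{9}$$

By the delocalized phase we mean, as in [18, 19], that the susceptibility is finite:

$$\chi=\sup_{\tau,s}\int_0^\tau G_\tau(s,t)\,dt<\infty,\qquad G_\tau(s,t)=\mathbb E_\tau[X(s)X(t)].\tag{10}$$

The normalized $\mu_\tau$ is a continuum limit of ferromagnetic Ising measures in zero field [19]. It therefore obeys the inequalities of Griffiths and Newman [20],

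$$0\le\mathbb E_\tau[X(t_1)\cdots X(t_{2n})]\le\sum_{\text{pairings}}\ \prod G_\tau(t_i,t_j).\tag{11}$$

The case $n=2$ gives the usual mean-field criterion for (10). Replace $W$ by $\lambda W$, and let $\chi_\tau(\lambda)$ be the supremum over $s$ at fixed $\tau$. Differentiating $G_\tau$ in $\lambda$ yields

$$\chi_\tau(\lambda)\le\frac2\Delta+2\int\frac{dJ}\omega\int_0^\lambda\chi_\tau(\lambda')^2\,d\lambda' .$$

Thus (10) holds if $4\int dJ/\omega<\Delta$. For (4) this is guaranteed by $4g^2<\Delta\Omega$, whatever the damping.

Assume (10) and take $R=\infty$. For a real unit vector $u\in L^2(0,\infty)$, (11) and the Schur test give $\mathbb E_\tau\langle u,X\rangle^{2n}\le(2n-1)!!\,\chi^n$. Consequently $\mathbb E_\tau e^{\langle u,X\rangle^2/4\chi}\le\sqrt2$. The singular value decomposition and convexity of the exponential then give $\mathbb E_\tau e^{\lambda\|B'X\|^2}\le\sqrt2$ for any real operator $B'$ with $\lambda\|B'\|_{HS}^2\le1/(4\chi)$.

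Now take $B'=B\,\mathbf 1_{t>r}$. Its Hilbert–Schmidt norm tends to zero as $r\to\infty$, while $\|BX\|^2\le2r\|B\|^2+2\|B'X\|^2$. Therefore

$$\sup_\tau\mathbb E_\tau\,e^{\lambda\|BX\|^2}<\infty\qquad\text{for every }\lambda>0 .\tag{12}$$

Since $\|f_X\|\le\|AX\|\le\|BX\|$, the norms $\|\Psi_\tau\|$ are bounded.

This gives the ground state by a standard argument. Let $E$ be the bottom of the spectral measure of $\phi_+$, and put $z(\tau)=e^{\tau E}Z_\tau$. Boundedness of $\|\Psi_\tau\|$ means $z(2\tau)\le Cz(\tau)^2$. If $z$ tended to zero, iteration would make it decay exponentially, contradicting the definition of $E$. So $E$ is an eigenvalue and $\Psi_\tau\to\Psi_\infty$, with $\|\Psi_\infty\|\ge1$. Because $e^{-\tau H}$ is positivity improving in the Schrödinger representation [16], $\Psi=\Psi_\infty/\|\Psi_\infty\|$ is the unique ground state.

We average (8) using (9) and (12), and let $\tau\to\infty$. The limit is allowed because $\mathcal V$ is finite-dimensional and $\|\cdot\|_*$ is lower semicontinuous. Using (7),

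$$\mathrm{dist}_*(\Psi,\mathcal V)\le CNe^{-L}\le C\exp\!\big[-\tfrac{\delta}{20}(\ln K)^{3/2}\big].\tag{13}$$

The energy error is quadratic in this distance, since $\langle v,(H-E)v\rangle=\langle v-\Psi,(H-E)(v-\Psi)\rangle$ for $v\in\mathcal V$.

**A lower bound for every choice of displacements.** We now assume (3). As in [14, 15], we use a matrix that is linear in the state and has rank one on coherent states. The work lies in bounding that matrix from below for the interacting model.

Given distinct times $t_1,\dots,t_d>0$, we first construct real functions $v_i$ with

$$\langle v_i,e^{-\omega t_j}\rangle=\delta_{ij},\qquad\|v_i\|\le C\,p_i\prod_{j\ne i}\frac{p_i+p_j}{|p_i-p_j|},\qquad p_j=t_j+\beta .\tag{14}$$

This is the classical construction of biorthogonal families by Blaschke products. Put $\mathcal B_i(p)=\prod_{j\ne i}(p-p_j)/(p+p_j)$, and let $\xi_i(\omega)$ have the Laplace transform

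$$\frac{4p_i^2}{(p+p_i)^2}\,\frac{\mathcal B_i(p)}{\mathcal B_i(p_i)} .$$

Then $\xi_i(0)=0$. In $L^2(d\omega)$, Plancherel's formula gives $\|\xi_i\|^2=4p_i/\mathcal B_i(p_i)^2$ and $\|\xi_i'\|^2=4p_i^3/\mathcal B_i(p_i)^2$. Hardy's inequality gives $\int\xi_i^2\,d\omega/\omega\le2\|\xi_i\|\|\xi_i'\|$. By (3), $v_i=\xi_ie^{-\beta\omega}/J(\omega)$ satisfies (14).

Let $V\ge1$ bound all the $\|v_i\|$. For $I\subset\{1,\dots,d\}$ put $b_I=\prod_{i\in I}b(v_i)$. For a bath vector $\varphi$ define the $2^d\times2^d$ matrix

$$\mathsf G(\varphi)_{II'}=\langle0|b_Ib_{I'}|\varphi\rangle .$$

Each entry is at most $\sqrt{(2d)!}\,V^{2d}\|\varphi\|$ in modulus, so $\|\mathsf G(\varphi)\|\le(4d)^dV^{2d}\|\varphi\|$. Also $\mathsf G(e(f))$ has rank one. Writing $\langle+|\psi$ for the bath vector obtained by projecting the spin, we conclude that

$$s_{K+1}\big(\mathsf G(\langle+|\psi)\big)\le(4d)^dV^{2d}\,\epsilon_K(\psi).\tag{15}$$

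Let $\mu$ be a positive multiple of $\mu_\tau$, or of its restriction to $X(\tau)=1$, and put $\varphi=\int e(f_X)\,d\mu$. Take $h=1/(C_1d^2V)$ with $C_1$ a large constant, and suppose that the windows $[t_i,t_i+h]$ lie in $[0,\tau]$. They are disjoint, because (14) implies $1\le V\|\omega\|\,|t_i-t_j|$, where $\|\omega\|^2=\int\omega^2dJ$.

Let $\mathcal O$ be the set of paths with no flip in any window and with $\|f_X\|\le Y$, for a constant $Y$. We claim that

$$\mathsf G(\varphi)\ge\mu(\mathcal O)\,(Cd)^{-8d}\,V^{-6d}.\tag{16}$$

To prove this, identify a real vector $(\pi_I)$ with the multilinear polynomial $\pi(y)=\sum_I\pi_I\prod_{i\in I}y_i$, and write $|\pi|$ for its Euclidean norm. Then

$$\pi^{\mathsf T}\mathsf G(\varphi)\pi=\int\pi(y(X))^2\,d\mu,\qquad y_i(X)=\langle v_i,f_X\rangle .$$

Take $X\in\mathcal O$. In each window choose one point in the first third and one in the last third, and call their distance $w_i\in[h/3,h]$. For $\varsigma\in\{\pm1\}^d$, let $X^\varsigma$ be $X$ reversed between these two points in every window with $\varsigma_i=1$.

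The action changes by at most $4dh\int dJ/\omega\le1$. Each inserted pair of flips has total weight $(\Delta h/6)^2\le1$. Distinct insertions give distinct paths, so

$$\int\pi(y(X))^2d\mu\ge e^{-1}\Big(\frac{\Delta h}6\Big)^{2d}\int_{\mathcal O}d\mu\;\Big\langle\sum_\varsigma\pi(y(X^\varsigma))^2\Big\rangle ,\tag{17}$$

where the brackets denote the uniform average over the chosen points.

In window $j$ we have $|\langle v_i,e^{-\omega t}\rangle-\delta_{ij}|\le V\|\omega\|h$. With $x_i=X(t_i)$ and $m_i=y_i(X)+x_iw_i$, it follows that

$$y_i(X^\varsigma)=m_i+x_iw_i\big(\varsigma_i+e_i(\varsigma)\big),\qquad|e_i|\le6dhV\|\omega\|\le\frac1{4d},\qquad|m_i|\le CV .$$

Put $q(u)=\pi(m_1+x_1w_1u_1,\dots,m_d+x_dw_du_d)$. The map from the coefficients of $q$ to those of $\pi$ is a tensor product of $d$ two-by-two matrices, each of norm at most $CV/h$. Hence $|q|\ge(h/CV)^d|\pi|$.

By Parseval's identity on $\{\pm1\}^d$, the root mean square of $q(\varsigma)$ is $|q|$, and that of every derivative $\partial_Iq(\varsigma)$ is at most $|q|$. Since $q(\varsigma+e)=\sum_I\partial_Iq(\varsigma)\prod_{i\in I}e_i$, the root mean square of $q(\varsigma+e(\varsigma))$ is at least

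$$\big[2-(1+\tfrac1{4d})^d\big]|q|\ge0.7\,|q| .$$

Inserting these two bounds in (17) proves (16).

For the ground state we choose $p_j=\beta e^{j/\sqrt d}$. The product in (14) is then at most

$$\exp\Big[2\sum_{n\ge1}\ln\coth\frac n{2\sqrt d}\Big]\le e^{\pi^2\sqrt d/2},$$

so we may take $V=Ce^{6\sqrt d}$. By (9), $\langle+|\Psi_\tau=\mathbb E_\tau e(f_X)$, and it remains to bound the probability of $\mathcal O$. The density of flips at time $t$ is

$$\frac\Delta{2Z_\tau}\langle\phi_+,e^{-tH}\sigma_xe^{-(\tau-t)H}\phi_+\rangle\le\frac\Delta2\|\Psi_t\|\,\|\Psi_{\tau-t}\|\le C ,$$

where we used $Z_tZ_{\tau-t}\le Z_\tau$. A flip in some window thus has probability at most $Cdh\le1/4$. By (12), the event $\|f_X\|>Y$ also has probability at most $1/4$ if $Y$ is large. So $\mathcal O$ has probability at least $1/2$.

Letting $\tau\to\infty$ in (16) and using (15), we obtain, for $K<2^d$,

$$\epsilon_K(\Psi)\ge(Cd)^{-9d}e^{-48d^{3/2}}.$$

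We take $d=\lfloor\log_2K\rfloor+1$ and combine this with (13).

**Theorem 1.** *Assume (2) and (10). For every $K\ge2$ there is a space $\mathcal V$, built from at most $K$ real displacements, such that*

$$\|(1-P)\Psi\|\le Ce^{-\frac\delta{20}(\ln K)^{3/2}},\qquad0\le E_{\mathcal V}-E\le Ce^{-\frac\delta{10}(\ln K)^{3/2}},$$

*where $E_{\mathcal V}$ is the lowest eigenvalue of $H_{\mathcal V}$ on $\mathcal V$. If (3) also holds, then*

$$\epsilon_K(\Psi)\ge c\,e^{-90(\ln K)^{3/2}}.$$

For the density (4), the constants in these exponents do not depend on $\Delta$, $g$, $\gamma$ or $\Omega$.

## 3. Dissipative dynamics

We consider the factorized preparation $\phi_0=|{\uparrow}\rangle|0\rangle$. When (10) holds we also consider $\phi_{\rm eq}=(1+\sigma_z)\Psi/\sqrt2$, which results from measuring $\sigma_z$ in the ground state. For either one, define

$$\mathcal E_T(\phi)=\sup_{|t|\le T}\big\|e^{-itH}\phi-e^{-itH_{\mathcal V}}P\phi\big\|,\qquad T\ge1 .$$

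The error in $\langle\sigma_z(t)\rangle$ is at most $2\mathcal E_T$.

A direct real-time path sum has total weight $e^{\Delta T/2}$. We avoid this loss by continuing the estimate (8) analytically from imaginary time.

**Analyticity.** Rescale the paths in (6) to the interval $[0,1]$ and replace $\tau$ by a complex number $z$. If $e^{\eta\omega}f\in L^2(J)$, the resulting series is analytic for $\mathrm{Re}\,z>-\eta$. For $|z|<\eta$ its norm is at most $C\exp(C\|e^{\eta\omega}f\|^2)$.

After applying a spectral projection of $H$ onto a bounded interval, both sides of (6) are analytic, so they agree in this half-plane. Removing the projection and letting $z\to-\eta$ gives

$$\big\|e^{\eta H}|\sigma\rangle e(f)\big\|\le C\exp\big(C\|e^{\eta\omega}f\|^2\big).$$

Thus $\|e^{\eta H}\phi_0\|\le C$. By (9), (12) and lower semicontinuity, the same bound holds for $\phi_{\rm eq}$.

**From imaginary to real time.** Put $\rho=T+\eta$. Suppose that, for some $\epsilon\le1$,

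$$\mathrm{dist}_*(e^{-\tau H}\phi,\mathcal V)\le C\epsilon\,e^{C\tau}\qquad\text{for }0\le\tau\le2\rho .\tag{18}$$

We shall show that

$$\mathcal E_T(\phi)\le CT\epsilon^{c/T}.\tag{19}$$

Let $\Pi$ be the projection onto $\mathcal V$ that is orthogonal for the norm $\|\cdot\|_H$. For a sufficiently large constant $\lambda$, define

$$F(z)=(1-\Pi)e^{-z(H+\lambda)}\phi .$$

The spectral theorem gives $\|F(z)\|_H\le C$ for $\mathrm{Re}\,z\ge-\eta/2$, and $F$ is analytic there. By (18), $\|F\|_H\le C\epsilon$ on $[0,2\rho]$.

In the variable $\zeta=z+\eta/2$, consider the potential

$$\mathcal U(\zeta)=\frac1\rho\int_\rho^{2\rho}\ln\Big|\frac{\zeta+x}{\zeta-x}\Big|\,dx ,\qquad\mathrm{Re}\,\zeta\ge0 .$$

It is continuous, harmonic off $[\rho,2\rho]$, and zero on the imaginary axis and at infinity. By scaling, $0\le\mathcal U\le\mathcal U_0$ with $\mathcal U_0$ an absolute constant. The maximum principle for the subharmonic function $\ln\|F\|_H$, which is bounded above, gives

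$$\|F\|_H\le C\epsilon^{\,\mathcal U/\mathcal U_0}.$$

For $|\zeta|\le\rho$, the identity $|\zeta+x|^2=|\zeta-x|^2+4x\,\mathrm{Re}\,\zeta$ implies $\mathcal U\ge\frac12\ln[1+4\,\mathrm{Re}\,\zeta/(9\rho)]$. Hence $\|F\|_H\le C\epsilon^{c/T}$ on every disc of radius $\eta/4$ centred at $z=it$ with $|t|\le T$.

By Cauchy's estimate, $r(t)=(1-\Pi)e^{-itH}\phi=e^{i\lambda t}F(it)$ obeys

$$\|r(t)\|_H+\|\dot r(t)\|\le C\epsilon^{c/T}.$$

The vector $u(t)=\Pi e^{-itH}\phi$ lies in $\mathcal V$ and solves $i\dot u-H_{\mathcal V}u=-P(i\dot r-Hr)$. Moreover $\|u(0)-P\phi\|\le\|r(0)\|$. Since $H_{\mathcal V}$ is Hermitian, Duhamel's formula proves (19).

**The two preparations.** For $\phi_0$ we use the basis with $R=2\rho$, so that $\ell\le C\ln2T$. A path of length $\tau$ has $\|BX\|^2\le C\tau$. Therefore (6) and (8) give (18) with $\epsilon=Ne^{-L}$, and no condition on the coupling is needed.

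By (7), $L=(\ln(K/2))^2/(16\ell)$. If $L\ge64\ell$, then $\epsilon\le e^{-L/2}$, and (19) gives

$$\mathcal E_T(\phi_0)\le CTe^{-cL/T}.$$

If $L<64\ell$, this bound holds trivially after enlarging $C$, because $\ell\le CT$ and $\mathcal E_T\le2$.

For $\phi_{\rm eq}$ we use the basis of Theorem 1. Since $Z_{\tau'}/Z_{\tau'-\tau}\to e^{-\tau E}$ as $\tau'\to\infty$,

$$e^{-\tau(H-E)}(1+\sigma_z)\Psi_\infty=\lim_{\tau'\to\infty}\sqrt2\;\mathbb E_{\tau'}\big[(1+X(\tau))\,|X(0)\rangle e(f_X)\big].$$

Equations (8) and (12) then give (18) for all $\tau$, with $\epsilon=\exp[-\frac\delta{20}(\ln K)^{3/2}]$.

**Optimality in real time.** Assume (3). For $\phi_{\rm eq}$ we use the parity $\mathcal P=\sigma_x(-1)^{\sum b_k^\dagger b_k}$, which commutes with $H$ and fixes $\Psi$. The projection $(1+\mathcal P)/2$ maps $e^{-itH}\phi_{\rm eq}$ to $e^{-itE}\Psi/\sqrt2$, and it at most doubles the number of coherent states. Therefore

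$$\epsilon_K(e^{-itH}\phi_{\rm eq})\ge\epsilon_{2K}(\Psi)/\sqrt2 .$$

For $\phi_0$ the real-time path sum is not positive, so we apply (16) in imaginary time and continue a determinant. Choose $t_j=j/(d+1)$. The product in (14) is at most

$$\frac{[(2+2\beta)(d+1)]^{d-1}}{(i-1)!\,(d-i)!}\le e^{Cd},$$

so we may take $V=e^{Cd}$. Put $\mathsf G(z)=\mathsf G(\langle+|e^{-zH}\phi_0)$ and $n=2^d$.

At $z=1$ we apply (16) with $\mu$ equal to $2^{-1/2}\mu_1$ restricted to $X(1)=1$. For a suitable $Y$, the set $\mathcal O$ contains the constant path $X\equiv1$, which is an atom of $\mu_1$ with weight $e^{S}\ge1$. Hence

$$\det\mathsf G(1)\ge e^{-Cnd^2}.\tag{20}$$

Fix a compact time interval $\mathcal I$ of positive length. Take an open rectangle in $\mathrm{Re}\,z>-\eta/2$ that contains the point $1$ and the segment $i\mathcal I$. On this rectangle $\mathsf G$ is analytic and $\|\mathsf G(z)\|\le e^{Cd^2}$.

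Let $\epsilon=\sup_{t\in\mathcal I}\epsilon_K(e^{-itH}\phi_0)\le1$ and $d=\lceil\log_2K\rceil+1$, so that $K\le n/2$. By (15), at least half of the singular values of $\mathsf G(it)$ are at most $e^{Cd^2}\epsilon$. Thus $|\det\mathsf G|\le e^{Cnd^2}\epsilon^{n/2}$ on $i\mathcal I$.

Let $\theta>0$ be the harmonic measure of $i\mathcal I$ in the slit rectangle, seen from $z=1$. It does not depend on $d$. The two-constants theorem [21] gives

$$|\det\mathsf G(1)|\le e^{Cnd^2}\epsilon^{\theta n/2}.$$

Comparison with (20) yields $\epsilon\ge e^{-Cd^2/\theta}$. We have proved the following.

**Theorem 2.** *Assume (2), and let $K\ge2$ and $T\ge1$.*

*(a) At any coupling, there is a space $\mathcal V$, built from at most $K$ real, time-independent displacements, such that*

$$\mathcal E_T(\phi_0)\le CT\exp\Big[-\frac{c\,(\ln K)^2}{T\ln2T}\Big].$$

*The constants depend only on $\Delta$, $\eta$, $\delta$ and an upper bound for $M$. If (3) holds, then on every compact time interval $\mathcal I$ of positive length,*

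$$\sup_{t\in\mathcal I}\epsilon_K(e^{-itH}\phi_0)\ge\exp\big[-C_{\mathcal I}(\ln K)^2\big].$$

*(b) If (10) holds, the space of Theorem 1 satisfies*

$$\mathcal E_T(\phi_{\rm eq})\le CT\exp\Big[-\frac{c\,(\ln K)^{3/2}}{T}\Big].$$

*If (3) also holds, then $\epsilon_K(e^{-itH}\phi_{\rm eq})\ge c\,e^{-C(\ln K)^{3/2}}$ at every time $t$.*

For the density (4), the upper bound in (a) is uniform in $0<\gamma\le\Omega$. It thus covers the crossover from vacuum Rabi oscillations to a strongly damped mode, on or off resonance.

For an undamped mode, $A$ has rank one. Taking $a_1=1$ gives $|\Lambda|\le L+1$, and the same proof yields $\mathcal E_T(\phi_0)\le CTe^{-cK/T}$. The lower bounds show that this exponential convergence is lost for every $\gamma>0$.

## 4. Conclusions

We have extended the displaced-state truncation of Brito and Caldeira to a sequence of effective Hamiltonians for the TSS, the HO and the bath together, and we have determined its rate of convergence. For a factorized initial state and a fixed time window, the best error is $\exp[-\Theta((\ln K)^2)]$ at any coupling and any nonzero Ohmic damping. For the delocalized ground state, and for the dynamics prepared from it, the best error is $\exp[-\Theta((\ln K)^{3/2})]$.

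These laws establish superpolynomial convergence for the best multipolaron and multiple Davydov approximations. They also show that complex or time-dependent displacements can improve only the constants in the exponents: a fixed set of real displacements already attains the optimal powers.

The results are for zero temperature and an exponential high-frequency cutoff. The lower bounds concern the state vector, and a single observable may converge faster. We have not optimized the constants, and we do not claim that the dependence on $T$ is optimal.
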